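\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\La{\Lambda}
\def\th{\theta}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\uExt{\operatorname{\underline{Ext}}}
\def\GK{\operatorname{GKdim}}
\def\gldim{\operatorname{gldim}}
\def\GrMod{\operatorname{GrMod}}
\def\fmod{\operatorname{mod}}
\def\qgr{\operatorname{qgr}}
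\def\Im{\operatorname{Im}}
\def\Lo{\otimes^{\mathbf L}}

\begin{document}

\title{The Noetherian Property of 3-dimensional Graded Calabi-Yau Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin, Tate and Van den Bergh used elliptic curves to prove that 3-dimensional AS-regular algebras are noetherian. Their theorem underlies the classification of noetherian Calabi-Yau superpotentials in two and three variables. We prove that every locally finite graded twisted Calabi-Yau algebra of dimension 3 and GK-dimension 3 is noetherian. The quiver, the degrees of the arrows and the base field are arbitrary, and it suffices to assume that the GK-dimension is less than 5. The proof uses neither point modules nor a classification. As applications, we show that these algebras are graded Auslander regular and Cohen-Macaulay, and that a 2-representation infinite algebra of quadratic growth has a noetherian preprojective algebra.
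\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $k$. Artin and Schelter \cite{AS} introduced their regular algebras by a homological condition and a growth condition, and these two conditions are expected to force an algebra to be noetherian. In dimension 3 this was proved by Artin, Tate and Van den Bergh \cite{ATV} for algebras generated in degree 1, and by Stephenson \cite{St1}, \cite{St2} for the other connected graded algebras. It is because of \cite{ATV} that the lists of Calabi-Yau superpotentials found by Mori and Smith \cite{MS} and by Mori and Ueyama \cite{MU} are lists of noetherian algebras.

Most 3-dimensional Calabi-Yau algebras met in practice are not connected. They are Jacobian algebras of quivers with several vertices \cite{B}, or higher preprojective algebras \cite{HIO}. Reyes and Rogalski \cite{RR1}, \cite{RR2} developed the theory in this generality, with the expectation that polynomial growth should have the same consequences as in the connected case. They proved the noetherian property in dimension at most 2 \cite[Corollary 6.4, Theorem 6.6]{RR1}. In dimension 3, the established method is to determine the point scheme and then to find a normal element whose factor ring is a twisted homogeneous coordinate ring. It has been carried out for particular quivers and families, notably for noncommutative planes \cite{BP} and quadrics \cite{VdB}; see \cite{La} for recent work on point modules in the non-connected setting. This method depends on the shape of the relations, and already on three vertices there are infinitely many quivers to consider \cite{GR}. Our main result treats all quivers at once.

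\begin{theorem}\label{thm.main}
Let $A\neq 0$ be a locally finite $\NN$-graded twisted Calabi-Yau algebra of dimension $3$. If $\GK A<5$, then $A$ is left and right noetherian and $\GK A=3$.
\end{theorem}

For connected algebras, finite GK-dimension is known to imply GK-dimension 3 (\cite{AS}, \cite{St1}), so Theorem \ref{thm.main} contains the noetherian theorems of \cite{ATV}, \cite{St1}, \cite{St2}. For general quivers we show that a finite GK-dimension is odd, but we do not decide whether the values $5,7,\dots$ can occur. Thus the expectation above is settled for GK-dimension 3, but not under the bare hypothesis $\GK A<\infty$; see Remark \ref{rem.five}.

The contents are arranged as follows. In Section 2, following Minamoto and Mori \cite{MM}, we replace $A$ by a finite dimensional algebra $\La$ of global dimension at most 2, together with an autoequivalence $\th$ of its derived category.

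Section 3 contains the proof of Theorem \ref{thm.main}. It has three steps.
\begin{enumerate}
\item We compare the growth of a $\La$-module under $\th^n$ with its growth under $\th^{-n}$. If every nonzero submodule grows at the maximal rate in the first direction, then the module stays bounded in the second (Proposition \ref{prop.past}). This is the key point.
\item We deduce that an object has positive rank if and only if it maps nontrivially to some $\th^m\La$ (Proposition \ref{prop.rank}). This takes the place of the domain property.
\item We show that finitely generated ideals have Hilbert polynomials (Proposition \ref{prop.coh}), and bound their three coefficients along an ascending chain (Theorem \ref{thm.noeth}).
\end{enumerate}

In Section 4 we show that the algebras of Theorem \ref{thm.main} are graded Auslander regular and Cohen-Macaulay (Theorem \ref{thm.cm}). Section 5 applies the results to Jacobian algebras and to 2-representation infinite algebras.

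\section{Preliminaries}

Modules are right modules unless stated otherwise, and $D=\Hom_k(-,k)$. For graded modules, $\Hom$ and $\Ext$ are taken in the graded category, and $\uExt^i(M,N)=\bigoplus_j\Ext^i(M,N(j))$. The GK-dimension of a finitely generated graded module $M$ over a finitely generated locally finite graded algebra is $\limsup_n\log_n\sum_{i\le n}\dim M_i$ \cite[Lemma 6.1]{KL}.

\subsection{Calabi-Yau Algebras}

\begin{definition}
A locally finite $\NN$-graded algebra $A$ is \emph{twisted Calabi-Yau of dimension $3$} if
\begin{enumerate}
\item $A$ has a finite resolution by finitely generated graded projective $A^e$-modules, and
\item $\uExt^i_{A^e}(A,A^e)$ vanishes for $i\ne3$, and is an invertible graded bimodule $\Omega$ for $i=3$.
\end{enumerate}
It is \emph{Calabi-Yau} if $\Omega$ is a shift of $A$.
\end{definition}

Let $A$ be such an algebra. The opposite algebra $A^o$ is then one as well. Let $\cP$ be the set of isomorphism classes of indecomposable finitely generated graded projective $A$-modules. It is finite up to shift. For $P\in\cP$, we write $S_P$ for the simple top of $P$, and $\deg P$ for the degree in which $S_P$ lives. Let $\nu$ be a quasi-inverse of $-\otimes_A\Omega$. For a finite dimensional graded module $M$ and $Q\in\cP$,
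$$\RHom_A(M,Q)\cong\RHom_{A^e}(A,DM\otimes_k Q)\cong (Q\otimes_A\Omega\otimes_ADM)_0[-3],$$
so there are natural isomorphisms
\begin{equation}\label{eq.dual}
\Ext^i_A(M,\nu P)\cong\begin{cases}D\Hom_A(P,M)&\text{if } i=3,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Tensoring the bimodule resolution of $A$ with $S_P$ shows that the minimal projective resolution $F_\bullet$ of $S_P$ is finite and has finitely generated terms. By \eqref{eq.dual}, it has length 3, and $F_3$ is a direct sum of copies of $\nu P$. In particular, $A$ is a finitely generated algebra of graded global dimension 3.

\begin{lemma}\label{lem.level}
There is a function $\lambda:\cP\to\ZZ$ with the following properties.
\begin{enumerate}
\item $\lambda(\nu P)=\lambda(P)+1$, and $\lambda(Q)\ge\lambda(P)$ whenever $\Hom(Q,P)\ne0$.
\item There are finitely many $\nu$-orbits in $\cP$, and on each of them $\lambda-c\deg$ is bounded for some constant $c>0$.
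\item Every indecomposable summand $Q$ of a term of the minimal resolution of $S_P$ satisfies $\lambda(P)\le\lambda(Q)\le\lambda(P)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q\succeq P$ if there is a chain of nonzero maps $Q\to\cdots\to P$ in $\cP$. This relation is preserved by $\nu^{\pm1}$ and implies $\deg Q\ge\deg P$. Let $Q$ be a summand of the term $F_i$ of the minimal resolution of $S_P$. If $i>0$, then $Q$ maps nontrivially to $F_{i-1}$. If $i<3$, then $F_{i+1}$ maps nontrivially to $Q$, since otherwise the projection $F_i\to Q$ would give a nonzero element of $\Ext^i(S_P,Q)$. Hence
\begin{equation}\label{eq.between}
\nu P\succeq Q\succeq P.
\end{equation}

Since $\nu$ commutes with the shift, $\nu^NP\cong P(-a)$ for some $N\geq 1$ and $a\ge0$. Suppose that $a=0$. Then the set $\{Q\mid Q\succeq P\succeq Q\}$ contains $\nu P$, so it is stable under $\nu$. By \eqref{eq.between} and induction on the radical layers of $P$, every composition factor of $P$ is the top of a member of this set. So $P$ is concentrated in one degree and has a simple submodule, contrary to \eqref{eq.dual}. Thus $a>0$.

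It follows that $\lambda(P):=\min\{n\mid\deg\nu^{-n}P\le0\}$ is well defined and satisfies (2). Properties (1) and (3) hold because $Q\succeq P$ implies $\lambda(Q)\ge\lambda(P)$.
\end{proof}

\subsection{Reduction to a Finite Dimensional Algebra}

\begin{definition}
A \emph{Fano pair} $(\La,U)$ consists of a nonzero finite dimensional algebra $\La$ with $\gldim\La\le2$ and a finite dimensional $\La$-bimodule $U$ such that
\begin{enumerate}
\item $\th:=-\Lo_\La U$ is an autoequivalence of $\cD:=\cD^b(\fmod\La)$,
\item $\th^n\La$ is a module for every $n\ge0$, and
\item $\th(D\La)\cong\La[2]$.
\end{enumerate}
We write $\Pi$ for the tensor algebra $T_\La(U)$.
\end{definition}

The next result is due to Minamoto and Mori \cite{MM} when $A$ has a single Gorenstein parameter. We include a proof which covers the general case.

\begin{proposition}\label{prop.red}
If $A\neq0$ is twisted Calabi-Yau of dimension $3$, then there are a Fano pair $(\La,U)$ and an equivalence $\GrMod A\cong\GrMod\Pi$ which preserves the GK-dimensions of finitely generated modules. Moreover, $\GK\Pi=\GK A$.
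\end{proposition}

\begin{proof}
Put $T=\bigoplus_{\lambda(P)=0}P$ and $\Pi=\bigoplus_n\Hom(\nu^nT,T)$. By Lemma \ref{lem.level}, $\Pi$ is a locally finite $\NN$-graded algebra, and $M\mapsto\bigoplus_n\Hom(\nu^nT,M)$ is an equivalence which sends $\nu^nT$ to $\Pi(-n)$. It preserves GK-dimension by Lemma \ref{lem.level} (2). Both $\GK A$ and $\GK\Pi$ equal the largest GK-dimension of a member of $\cP$. We show that $\La:=\Pi_0$ and $U:=\Pi_1$ form a Fano pair with tensor algebra $\Pi$.

We view $\La$-modules as $\Pi$-modules in degree 0. Let $F$ be the minimal resolution over $\Pi$ of a simple $\La$-module $S$. Its terms are generated in degrees 0 and 1, and $F_3$ is generated in degree 1. The degree 0 part $G$ of $F$ is therefore a projective resolution of $S$ over $\La$ of length at most 2, so $\gldim\La\le2$. The quotient of $F$ by its subcomplex $G\otimes_\La\Pi$ has the form $G'\otimes_\La\Pi(-1)$ for a complex $G'$ of projective $\La$-modules. The connecting map
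$$G'[-1]\otimes_\La\Pi(-1)\to G\otimes_\La\Pi$$
is $\Pi$-linear and is a quasi-isomorphism in all positive degrees. In degree 1 it identifies $G'[-1]$ with $S\Lo_\La U$. In degree $n\ge1$ it then shows that the multiplication map $S\Lo_\La U\Lo_\La\Pi_{n-1}\to S\Lo_\La\Pi_n$ is an isomorphism. As $S$ is arbitrary, $U\Lo_\La\Pi_{n-1}\cong\Pi_n$. Hence $\Pi=T_\La(U)$ and $\th^n\La=\Pi_n$ for $n\ge0$.

For every $X\in\fmod\La$, we now have a triangle
$$\th X\Lo_\La\Pi(-1)\to X\Lo_\La\Pi\to X\to.$$
Apply $\RHom_\Pi(-,\Pi)$ and $\RHom_\Pi(-,\Pi(-1))$ to it. By \eqref{eq.dual}, we obtain
\begin{equation}\label{eq.ff}
\RHom_\La(X,\La)\cong\RHom_\La(\th X,U),\qquad \RHom_\La(\th X,\La[2])\cong DX.
\end{equation}
In particular, $\La\cong\RHom_\La(U,U)$.

By \eqref{eq.dual} again, $\bigoplus_j\Hom_\Pi(F,\Pi(j-1))$ is a shifted minimal resolution of the simple left module $DS$. Its terms are generated in degrees 0 and 1, and its dual is $F$. So the same argument applies on the left and gives $\La\cong\RHom_{\La^o}(U,U)$. Applying $\RHom_{\La^o}(-,U)$ to a finite projective resolution of the left module $U$, we see that $\La$ lies in the thick subcategory of $\cD$ generated by $U$. Thus $U$ is a tilting module and $\th$ is an autoequivalence.

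Finally, \eqref{eq.ff} gives $\RHom_\La(X,\th^{-1}\La[2])\cong DX$ for every module $X$. So $\th^{-1}\La[2]$ is an injective module with the same socle as $D\La$, that is, $\th^{-1}\La[2]\cong D\La$.
\end{proof}

\subsection{Hilbert Polynomials}

Fix a Fano pair $(\La,U)$. Put $P_n=\th^n\La$ for $n\in\ZZ$, so that $P_n=\Pi_n$ for $n\ge0$. Let $\tau=-\otimes_\La U$, a right exact functor on $\fmod\La$. We write $h^i(E)=\dim H^i(E)$ for $E\in\cD$.

\begin{lemma}\label{lem.basic}
Let $X\in\fmod\La$, $E\in\cD$ and $n\ge0$.
\begin{enumerate}
\item $\th^nX$ has cohomology only in degrees $-2,-1,0$, and $H^0(\th^nX)=\tau^nX$.
\item $\th^{-n}X$ has cohomology only in degrees $0,1,2$, and $H^0(\th^{-n}X)=\Hom(P_n,X)$.
\item $P_{-n-1}[2]$ is the module $D\Pi_n$, and $H^{-2}(\th^{n+1}X)\cong\Hom(D\Pi_n,X)$.
\item $\Hom(E,P_m[i])\cong DH^{2-i}(\th^{-m-1}E)$ for all $m,i\in\ZZ$.
\end{enumerate}
\end{lemma}

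\begin{proof}
We have $\th^n=-\Lo_\La\Pi_n$ and $\th^{-n}=\RHom_\La(\Pi_n,-)$, which gives (1) and (2). For (3) and (4), use $P_{-1}[2]\cong D\La$ together with $H^i(\th^mE)=\Hom(P_{-m},E[i])$ and $\Hom(E,D\La)=DH^0(E)$.
\end{proof}

\begin{definition}
Let $\cC\subset\cD$ be the full subcategory of objects $E$ such that $\th^nE$ is a module for all $n\gg0$. A morphism $f$ in $\cC$ is \emph{injective} (resp. \emph{surjective}) if $\th^nf$ is so for all $n\gg0$.
\end{definition}

The cone of an injective morphism and the fiber of a surjective morphism lie in $\cC$. By Lemma \ref{lem.basic} (2), every object of $\cC$ has cohomology only in degrees $0,1,2$. Hence, if a module $X$ lies in $\cC$, then $\th^nX=\tau^nX$ for all $n\ge0$. For $E\in\cD$ and $n\in\ZZ$, we set
$$\chi_E(n)=\sum_i(-1)^ih^i(\th^nE).$$

\begin{lemma}\label{lem.odd}
Suppose that $\GK\Pi<\infty$. Then there is $e\ge1$ such that, for every $E\in\cD$, the function $\chi_E$ is a polynomial on each coset of $e\ZZ$. Moreover, $\GK\Pi$ is odd. If $\GK\Pi<5$, then $\dim\Pi_n=O(n^2)$.
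\end{lemma}

\begin{proof}
The positive powers of the automorphism $\th$ of $K_0(\La)$ grow polynomially, so its eigenvalues have absolute value at most 1. By Kronecker's theorem they are roots of unity, so some $\th^e$ is unipotent. This gives the first claim. By Lemma \ref{lem.basic} (3), $\chi_\La(n)>0$ for all $n\in\ZZ$, so the polynomials which make up $\chi_\La$ have even degree. The largest of these degrees is $\GK\Pi-1$.
\end{proof}

When $\GK\Pi<5$, we can therefore write
$$\chi_E(en)=r(E)n^2+d(E)n+c(E)\qquad(n\in\ZZ).$$
The functions $r,d,c$ take values in $\frac12\ZZ$ and are additive on triangles. We call $r(E)$ the \emph{rank} of $E$. For $E\in\cC$, the triple $(r(E),d(E),c(E))$ is nonnegative in the lexicographic order, and it vanishes only if $E=0$. Since $\dim\tau X\le\dim U\cdot\dim X$, the dimension of $\th^nE$ has the same order of growth along all cosets of $e\ZZ$. In particular, $r(E)=0$ if and only if $\dim\th^nE=o(n^2)$.

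\section{The Noetherian Property}

In this section, $(\La,U)$ is a Fano pair with $\GK\Pi<5$.

\subsection{Two Torsion Classes}

We define
$$\cT_0=\{X\in\fmod\La\mid\tau^nX=0\text{ for }n\gg0\},\qquad\cT=\{X\in\fmod\La\mid\dim\tau^nX=o(n^2)\}.$$
Both classes are closed under quotients, extensions and $\tau$, and $\cT_0\subset\cT$. So every module $X$ has a largest submodule in $\cT$, and the quotient by it is \emph{$\cT$-free}, that is, it has no nonzero submodule in $\cT$. The same holds for $\cT_0$.

\begin{lemma}\label{lem.ker}
Let $0\to V\to E\to Y\to0$ be an exact sequence in $\fmod\La$. If $E\in\cC$ and $Y$ is $\cT_0$-free, then $V\in\cC$.
\end{lemma}

\begin{proof}
Let $n\ge0$. Since $\th^{n+1}E$ is a module, the long exact sequence and Lemma \ref{lem.basic} give $H^{-2}(\th^{n+1}V)=0$ and
$$H^{-1}(\th^{n+1}V)\cong H^{-2}(\th^{n+1}Y)\cong\Hom(D\Pi_n,Y).$$
The last space vanishes, because $\tau^{n+1}D\Pi_n=H^0(\La[2])=0$ and so $D\Pi_n\in\cT_0$.
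\end{proof}

\subsection{Growth in Two Directions}

We say that a module $X$ has \emph{bounded past} if $\dim\Hom(P_n,X)=h^0(\th^{-n}X)$ is bounded for $n\ge0$. The next lemma says that a large past and a large future together would make $\Pi$ too big. The counting is similar in spirit to Joseph's proof of Bernstein's inequality.

\begin{lemma}\label{lem.count}
If no nonzero quotient of a module $X$ has bounded past, then $X\in\cT$.
\end{lemma}

\begin{proof}
We may assume that $X\ne0$ and, by induction on $\dim X$, that all proper quotients of $X$ lie in $\cT$. Fix $n\ge0$ and a basis $f_1,\dots,f_s$ of $\Hom(P_n,X)$. Let $Z$ be the image of $(f_1,\dots,f_s):P_n\to X^{\oplus s}$. The $s$ projections $Z\to X$ are linearly independent, so $s\le\dim Z\cdot\dim X$.

Let $Z^{(i)}\subset Z$ be the submodule of elements whose first $i-1$ coordinates vanish, and let $Z_i\subset X$ be its image under the $i$-th projection. Then $\dim Z=\sum_i\dim Z_i$. So the number $b$ of indices with $Z_i\ne0$ satisfies
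$$b\ge s/(\dim X)^2.$$

For $m\ge0$, let $W$ be the image of $\tau^mZ\to(\tau^mX)^{\oplus s}$. It is a quotient of $\tau^mP_n=\Pi_{n+m}$. The image of $\tau^mZ^{(i)}$ in $W$ consists of elements whose first $i-1$ coordinates vanish, and its $i$-th projection is $\Im(\tau^mZ_i\to\tau^mX)$. Therefore
$$\dim\Pi_{n+m}\ge\dim W\ge\sum_{i=1}^s\dim\Im(\tau^mZ_i\to\tau^mX)=\sum_{i=1}^s\big(\dim\tau^mX-\dim\tau^m(X/Z_i)\big).$$
If $Z_i\ne0$, then $X/Z_i\in\cT$. Letting $m\to\infty$, we get
$$b\cdot\limsup_m\frac{\dim\tau^mX}{m^2}\le\limsup_m\frac{\dim\Pi_m}{m^2}<\infty.$$
Since $X$ does not have bounded past, $b$ can be made arbitrarily large by the choice of $n$. Hence $X\in\cT$.
\end{proof}

\begin{proposition}\label{prop.past}
Every $\cT$-free module $Y$ has bounded past.
\end{proposition}

\begin{proof}
Let $X\subset Y$ be minimal such that $Y/X$ has bounded past. Modules with bounded past are closed under extensions, since $\Hom(P_n,-)$ is left exact. So no nonzero quotient of $X$ has bounded past. By Lemma \ref{lem.count}, $X\in\cT$, and thus $X=0$.
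\end{proof}

\subsection{Objects of Rank Zero}

\begin{lemma}\label{lem.pure}
The module $P_m$ is $\cT$-free for every $m\ge0$.
\end{lemma}

\begin{proof}
Let $N$ be the largest submodule of $P_m$ in $\cT$, and put $Y=P_m/N$. By Lemma \ref{lem.ker}, $N\in\cC$. So $r(N)=0$ and $d(N)\ge0$. For $n>m$, the complex $\th^{-n}P_m$ has cohomology only in degree 2. Hence $H^0(\th^{-n}N)=0$ and $H^1(\th^{-n}N)\cong H^0(\th^{-n}Y)$. By Proposition \ref{prop.past}, $\chi_N(-n)$ is bounded below, which forces $d(N)=0$. Thus all the modules $\th^{en}N$ with $n\ge0$ have the same dimension.

Next we show that $\Ext^2(Y,N)=0$. Let $\mathbb S$ be the Serre functor of $\cD$. It commutes with $\th$ and sends $\La$ to $D\La$, so $\mathbb SP_j\cong P_{j-1}[2]$ for all $j$. For $N':=\mathbb S^{-1}N[2]$, this gives
$$H^i(\th^nN')\cong\Hom(\mathbb SP_{-n}[-2],N[i])\cong H^i(\th^{n+1}N).$$
So $N'$ is a module in $\cT$, and $\Ext^2(Y,N)\cong D\Hom(N',Y)=0$.

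We deduce that $\Ext^1(N,N)=0$, by the argument known as Mukai's lemma (\cite{Mu}, \cite{KO}). Consider the triangle $N\xrightarrow{\iota}P_m\to Y\xrightarrow{\delta}N[1]$, and let $\xi:N\to N[1]$. Since $\Ext^2(Y,N)=0$, we have $\xi=\xi'\iota$ for some $\xi':P_m\to N[1]$. Since $\Ext^1(P_m,P_m)=\Ext^1(\La,\La)=0$, we have $\xi'=\delta f$ for some $f:P_m\to Y$. But $f\iota\in\Hom(N,Y)=0$, so $\xi=0$.

There are only finitely many modules of a given dimension without self-extensions, up to isomorphism. Indeed, over $\bar k$ they have open orbits in the variety of modules by Voigt's lemma \cite{Ga}, and the general case follows from the Noether-Deuring theorem. So two of the modules $\th^{en}N$ are isomorphic. Then $N$ is $\th$-periodic, and $\th^nN$ is a module for every $n\in\ZZ$. By Lemma \ref{lem.basic} (4),
$$\Hom(N,P_m)\cong DH^2(\th^{-m-1}N)=0,$$
so $N=0$.
\end{proof}

\begin{proposition}\label{prop.rank}
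For $E\in\cC$, the following are equivalent:
\begin{enumerate}
\item $r(E)=0$;
\item $\Hom(E,P_m)=0$ for all $m\in\ZZ$;
\item $H^2(\th^nE)=0$ for all $n\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{lem.basic} (4). If $r(E)=0$, then $\th^nE\in\cT$ for $n\gg0$, so $\Hom(E,P_m)\cong\Hom(\th^nE,P_{m+n})=0$ by Lemma \ref{lem.pure}.

Now assume (3). Replacing $E$ by $\th^nE$, we may assume that $E$ is a module. Let $N$ be its largest submodule in $\cT$, and put $Y=E/N$. By Lemma \ref{lem.ker}, $N\in\cC$, so $r(N)=0$ and $r(Y)=r(E)\ge0$. For $n\ge0$, the space $H^2(\th^{-n}Y)$ is a quotient of $H^2(\th^{-n}E)=0$, so $\chi_Y(-n)\le h^0(\th^{-n}Y)$. This is bounded by Proposition \ref{prop.past}, hence $r(Y)\le0$.
\end{proof}

\subsection{Finitely Generated Ideals}

\begin{proposition}\label{prop.coh}
Let $I$ be a finitely generated graded right ideal of $\Pi$. Then there is an injective morphism $V\to\La$ in $\cC$ such that the image of $\th^nV\to\Pi_n$ is $I_n$ for all $n\gg0$.
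\end{proposition}

\begin{proof}
Put $M=\Pi/I$. We consider only those $n$ which are at least the degrees of the generators of $I$, so that $M_{n+1}=\tau M_n$. Let $Y_n$ be the quotient of $M_n$ by its largest submodule in $\cT_0$, and let $L_n$ be the kernel of $P_n\to Y_n$. By Lemma \ref{lem.ker}, $L_n\in\cC$.

The surjection $P_{n+1}\to Y_{n+1}$ factors through $\tau Y_n$, and the kernel of $\tau Y_n\to Y_{n+1}$ lies in $\cT_0$. Since $\tau Y_n$ is the cokernel of $\th L_n\to P_{n+1}$, we obtain a map of modules $\th L_n\to L_{n+1}$ whose cokernel lies in $\cT_0$. It is therefore surjective as a morphism in $\cC$. Put $V_n=\th^{-n}L_n$. We get triangles
$$K_n\to V_n\to V_{n+1}\to$$
with $K_n\in\cC$, and the maps $V_n\to V_{n+1}$ are compatible with the maps $V_n\to\La$. The ranks $r(V_n)$ form a non-increasing sequence of nonnegative elements of $\frac12\ZZ$. So $r(K_n)=0$ for $n\gg0$.

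We claim that $K_n=0$ for these $n$. First,
$$H^0(\th^{-1}K_n)\subset H^0(\th^{-1}V_n)=\Hom(P_{n+1},L_n)\subset\Hom(P_{n+1},P_n)=H^0(P_{-1})=0.$$
Also $H^2(\th^{-1}K_n)=0$ by Proposition \ref{prop.rank}. So $X:=\th^{-1}K_n[1]$ is a module. Since $\tau^jX=H^1(\th^{j-1}K_n)=0$ for $j\gg0$, it lies in $\cT_0$. Hence
$$\Hom(K_n[1],\th^{-n}Y_n)\cong\Hom(\th^{n+1}X,Y_n)=\Hom(\tau^{n+1}X,Y_n)=0.$$
Moreover, $\Hom(K_n,\La)=0$ by Proposition \ref{prop.rank}. The triangle $V_n\to\La\to\th^{-n}Y_n\to$ now shows that $\Hom(K_n,V_n)=0$. Since $K_n\to V_n$ is injective, $K_n=0$.

Thus there is $n_1$ such that, for $V:=V_{n_1}$, the map $\th^nV\to\Pi_n$ is injective with image $L_n$ for all $n\ge n_1$. Finally, $L_{n_1}/I_{n_1}\in\cT_0$, so $\tau^jI_{n_1}\to\tau^jL_{n_1}=L_{n_1+j}$ is surjective for $j\gg0$. This means that $I_n=L_n$ for $n\gg0$.
\end{proof}

\begin{lemma}\label{lem.tors}
For every $C\in\cC$, there is an injective morphism $C'\to C$ in $\cC$ with $r(C')=0$ through which every morphism to $C$ from an object of $\cC$ of rank zero factors.
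\end{lemma}

\begin{proof}
We use induction on $r(C)$. If $r(C)=0$, take $C'=C$. Otherwise there is a nonzero $f:C\to P_m$ by Proposition \ref{prop.rank}. For $n_0\gg0$, the images of the maps $\th^nf$ with $n\ge n_0$ form a right ideal of $\Pi$ generated in a single degree. By Proposition \ref{prop.coh}, $f$ is the composite of a surjective morphism $C\to V$ and an injective morphism $V\to P_m$ in $\cC$. By Proposition \ref{prop.rank}, $r(V)>0$, so the fiber $C_1\in\cC$ of $C\to V$ has smaller rank than $C$.

If $G\in\cC$ has rank zero, then $\Hom(G,P_m)=0$, and hence $\Hom(G,V)=0$. So every morphism $G\to C$ factors through $C_1$, and we may take $C'=C_1'$.
\end{proof}

\subsection{Ascending Chains}

\begin{theorem}\label{thm.noeth}
If $(\La,U)$ is a Fano pair with $\GK\Pi<5$, then $\Pi$ is right noetherian and $\GK\Pi=3$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.rank}, $r(\La)>0$, so $\GK\Pi=3$. An $\NN$-graded ring whose graded right ideals are finitely generated is right noetherian. So it suffices to show that a chain $I^1\subset I^2\subset\cdots$ of finitely generated graded right ideals stabilizes. We may discard finitely many terms and renumber whenever we wish.

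By Proposition \ref{prop.coh}, there are surjective morphisms $\La\to C^j$ in $\cC$ which identify $\th^nC^j$ with $\Pi_n/I^j_n$ for $n\gg0$. The natural surjections for one large $n$ define surjective morphisms $C^1\to C^j$. So we have triangles
$$G^j\to C^1\to C^j\to$$
in which $G^j\in\cC$ and $\th^nG^j\cong I^j_n/I^1_n$ for $n\gg0$. The triples $(r(G^j),d(G^j),c(G^j))$ are non-decreasing in the lexicographic order.

The ranks $r(G^j)$ are bounded by $r(C^1)$, so they stabilize. After discarding terms, we may assume that $r(G^j)=0$ for all $j$. Then the injective morphism $G^j\to C^1$ factors through the object $(C^1)'$ of Lemma \ref{lem.tors}. Both objects have rank zero, so $d(G^j)\le d((C^1)')$. After discarding more terms, we may assume that $r(G^j)=d(G^j)=0$ for all $j$. Now $H^2(G^j)=0$ by Proposition \ref{prop.rank}, and $H^{-1}(C^j)=0$, so
$$c(G^j)=h^0(G^j)-h^1(G^j)\le h^0(G^j)\le h^0(C^1).$$
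After discarding terms once more, we may assume that $G^j=0$ for all $j$. That is, each $I^j/I^1$ is finite dimensional.

Put $M=\Pi/I^1$, and choose $n_1$ such that $M_n=\th^nC^1$ for $n\ge n_1$. For these $n$, the map $M_n\to\Hom_\La(U,M_{n+1})$ given by multiplication is bijective, since $\th^{-1}=\RHom_\La(U,-)$. So a finite dimensional graded submodule of $M$ vanishes in degrees $\ge n_1$. All the modules $I^j/I^1$ therefore lie in the finite dimensional space $M_{<n_1}$, and the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{prop.red} and Theorem \ref{thm.noeth}, $\GK A=3$ and every finitely generated graded projective $A$-module is a noetherian object of $\GrMod A$. So $A$ is right noetherian. The same argument applies to $A^o$.
\end{proof}

\begin{remark}\label{rem.five}
If $\GK\Pi=2s+1$, then Proposition \ref{prop.past} remains true with $n^2$ replaced by $n^{2s}$ in the definition of $\cT$. However, the proof of Lemma \ref{lem.pure} then shows only that the Hilbert polynomial of $N$ has even degree less than $2s$, and this makes it constant only when $s=1$. We know no twisted Calabi-Yau algebra of dimension 3 whose GK-dimension is finite and at least 5.
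\end{remark}

\section{Homological Properties}

Let $A$ be as in Theorem \ref{thm.main}. For a finitely generated graded left or right module $M$, we write $\cE^iM=\uExt^i(M,A)$ and $j(M)=\inf\{i\mid\cE^iM\ne0\}$. The following result is classical for connected algebras generated in degree 1 (see \cite{ATV2}).

\begin{theorem}\label{thm.cm}
Let $M\ne0$ be a finitely generated graded left or right $A$-module. Then $j(M)+\GK M=3$, and $j(N)\ge i$ for every graded submodule $N\subset\cE^iM$. That is, $A$ is graded Cohen-Macaulay and graded Auslander regular.
\end{theorem}

\begin{lemma}\label{lem.ext}
In this situation, $\GK M\in\{0,1,2,3\}$, and the following hold.
\begin{enumerate}
\item $\cE^3M$ is finite dimensional.
\item $\cE^0M\ne0$ if and only if $\GK M=3$.
\item If $\GK M=2$, then $\GK\cE^1M\ge2$.
\item If $\GK M=1$, then $\cE^2M$ is infinite dimensional.
\end{enumerate}
\end{lemma}

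\begin{proof}
By symmetry, we may assume that $M$ is a right module. The statements concern only the growth of $\dim\Hom(P,M)$ and $\dim\Ext^i(M,P)$ for $P\in\cP$. So by Lemma \ref{lem.level} and Proposition \ref{prop.red}, we may replace $A$ by $\Pi$.

Since $\La$ is the cone of $\Pi\Lo_\La U(-1)\to\Pi$, the cone of $\th M_n\to M_{n+1}$ is the degree $n+1$ part of $M\Lo_\Pi\La$. This vanishes for $n\gg0$, because $M$ has a finite resolution by finitely generated projectives. Hence there is $E\in\cC$ such that $M_n\cong\th^nE$ and $M_{\ge n}\cong M_n\Lo_\La\Pi(-n)$ for all $n\gg0$. For such $n$ and for $m\ge-n$,
$$\Ext^i_\Pi(M_{\ge n},\Pi(m))\cong\Hom(E,P_m[i])\cong DH^{2-i}(\th^{-m-1}E),$$
and the left hand side is zero for $m<-n$. By \eqref{eq.dual}, the module $M/M_{\ge n}$ contributes only a finite dimensional $\uExt^3$. This proves (1).

The GK-dimension of $M$ is 3, 2 or 1 according as the first nonzero entry of $(r(E),d(E),c(E))$ is the first, second or third one. So (2) is Proposition \ref{prop.rank}. If $r(E)=0$, then
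$$h^0(\th^{-en}E)-h^1(\th^{-en}E)=-d(E)n+c(E),$$
which gives (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cm}]
We use the spectral sequence with terms $\cE^p\cE^qM$ in total degree $p-q$, which converges to $M$. We work modulo finite dimensional modules. By Lemma \ref{lem.ext} (1), the terms with $p=3$ or $q=3$ can be ignored. The only remaining differentials are
$$\cE^0\cE^0M\to\cE^2\cE^1M\qquad\text{and}\qquad\cE^0\cE^1M\to\cE^2\cE^2M.$$
Thus $\cE^0\cE^2M$ and $\cE^1\cE^2M$ vanish, the first differential is surjective, the second is injective, and $\cE^1\cE^1M$ is a subquotient of $M$.

Note that a module of the form $\cE^0N$ embeds in a free module. So, by Lemma \ref{lem.ext} (2), it is either zero or of GK-dimension 3. Lemma \ref{lem.ext} (2) and (3) now give $\GK\cE^2M\le1$. Applying this to $\cE^2M$, we get $\GK\cE^0\cE^1M\le1$. Hence $\cE^0\cE^1M=0$ and $\GK\cE^1M\le2$. We have shown that
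\begin{equation}\label{eq.gk}
\GK\cE^iM\le3-i\qquad(0\le i\le3).
\end{equation}

If $\GK M$ is 3, 2 or 0, then $j(M)=3-\GK M$ by Lemma \ref{lem.ext} and \eqref{eq.dual}. Suppose that $\GK M=1$, and put $N=\cE^1M$. Then $\cE^0M=0$, so $\GK\cE^1N\le1$ and $\cE^2N$ is finite dimensional. By Lemma \ref{lem.ext} (3) and (4), $N$ is finite dimensional. On the other hand, let $S$ be a graded simple module on the same side as $N$. The complex $\RHom(S,\RHom(M,A))\cong\RHom(M,\RHom(S,A))$, formed with all internal degrees, has no cohomology below degree 3. Since $\cE^0M=0$, it follows that $N$ has no simple submodule. So $N=0$, and $j(M)=2$ by Lemma \ref{lem.ext} (4).

The last assertion follows from the first one and \eqref{eq.gk}.
\end{proof}

\section{Connections to Other Classes of Algebras}

\subsection{Jacobian Algebras}

Let $Q$ be a finite connected quiver with incidence matrix $M$, and give all arrows degree 1. For a potential $\mathsf w$ on $Q$ which is homogeneous of degree $\ell\ge3$, let $J(\mathsf w)$ be the quotient of $kQ$ by the cyclic derivatives of $\mathsf w$. If $J(\mathsf w)$ is Calabi-Yau of dimension 3, then its matrix Hilbert series is
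\begin{equation}\label{eq.hs}
(1-Mt+M^Tt^{\ell-1}-t^\ell)^{-1}
\end{equation}
by \cite{B}, \cite[Theorem 1.3]{RR2}. So the hypothesis of Theorem \ref{thm.main} can be read off from $Q$ and $\ell$.

\begin{corollary}
Suppose that the coefficient of $t^n$ in \eqref{eq.hs} is $O(n^3)$. Then, for every potential $\mathsf w$ of degree $\ell$ such that $J(\mathsf w)$ is Calabi-Yau of dimension $3$, the algebra $J(\mathsf w)$ is noetherian, graded Auslander regular and graded Cohen-Macaulay of GK-dimension $3$.
\end{corollary}

The hypothesis holds as soon as one Calabi-Yau potential of degree $\ell$ on $Q$ has a Jacobian algebra of GK-dimension 3. In characteristic 0, for example, it holds with $\ell=3$ for the McKay quiver of every finite subgroup of $\operatorname{SL}_3(\bar k)$. For the quiver with one vertex and three loops ($\ell=3$) or two loops ($\ell=4$), we recover the noetherian property of the algebras classified in \cite{MS} and \cite{MU}.

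For a large class of quivers, the gap described in Remark \ref{rem.five} does not arise.

\begin{corollary}
Let $A=kQ/I$ be twisted Calabi-Yau of dimension $3$, where $I$ is a graded ideal generated in degrees at least $2$. If $MM^T=M^TM$, then $A$ is noetherian if and only if $\GK A<\infty$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.3 (3)]{RR2}, if $M$ is normal and $3\le\GK A<\infty$, then $\GK A=3$. So Theorem \ref{thm.main} applies whenever $\GK A<\infty$. Conversely, a noetherian locally finite graded algebra has subexponential growth \cite{SZ}, while $A$ has either finite GK-dimension or exponential growth \cite[Theorem 1.1 (1)]{RR2}.
\end{proof}

\subsection{Higher Preprojective Algebras}

A finite dimensional algebra $\La\neq0$ is \emph{$2$-representation infinite} \cite{HIO} if $\gldim\La\le2$ and $(\mathbb S^{-1}[2])^n\La$ is a module for all $n\ge0$. In this case, $\La$ and $U=\Ext^2_\La(D\La,\La)$ form a Fano pair with $\th=\mathbb S^{-1}[2]$, and $\Pi$ is the \emph{preprojective algebra} of $\La$. Minamoto \cite{Mi} showed that, if $\Pi$ is graded coherent, then $\La$ is derived equivalent to the category $\qgr\Pi$ of finitely presented graded modules modulo finite dimensional ones. Applying Theorem \ref{thm.noeth} to $\La$ and $\La^o$, we can remove the coherence hypothesis in the case of quadratic growth.

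\begin{corollary}
Let $\La$ be a $2$-representation infinite algebra such that $\dim\Pi_n=O(n^3)$. Then $\Pi$ is left and right noetherian of GK-dimension $3$, and $\cD^b(\fmod\La)\cong\cD^b(\qgr\Pi)$.
\end{corollary}

\end{document}
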